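\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[Short cycles in high genus unicellular maps: an elementary proof]
{An elementary proof of the Poisson law for short cycles in high genus unicellular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Po{\operatorname{Po}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\U{\mathbf U}
\newcommand\ee{\mathrm e}
\newcommand\ii{\mathrm i}

\begin{document}

\begin{abstract}
Janson and Louf proved that in a uniform unicellular map whose genus is
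proportional to its size, the numbers of cycles of given lengths converge to
independent Poisson variables. We give a short, self-contained proof of their
theorem. An induction on the number of edges yields an exact formula for the
expected number of copies of any ribbon graph in the map, and one saddle point
estimate then gives all the factorial moments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Unicellular maps.}
Identifying the sides of a $2n$-gon in pairs, so as to get an oriented surface,
produces a map with $n$ edges and a single face. These \emph{unicellular} maps
were counted by genus by Walsh and Lehman \cite{WL72} and by Harer and Zagier
\cite{HZ86}. Akhmedov and Shakirov \cite{AS09} extended the count to gluings in
which some sides are left free.

\subsection*{High genus maps.}
Random unicellular maps of genus proportional to $n$ have mostly been studied
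through the bijection of Chapuy, F\'eray and Fusy \cite{CFF13}, which replaces
the map by a plane tree together with a permutation. This is how their local
limit \cite{ACCR13}, their diameter \cite{Ray15} and their short cycles
\cite{JL22} were analysed; see also \cite{JL23} for sublinear genus.

\subsection*{Distribution of short cycles.}
Our purpose is to give a simpler proof of the main theorem of \cite{JL22}.
Throughout, $(g_n)$ is a sequence with $g_n/n\to\theta\in(0,1/2)$, and $\U$ is a
uniform rooted unicellular map with $n$ edges and genus $g_n$. It has
$m:=n+1-2g_n$ vertices. We let $\tau$ be the unique solution in $(0,1)$ of
\begin{equation}\label{tau}
\frac{1-\tau^2}{2\tau}\log\frac{1+\tau}{1-\tau}=1-2\theta .
\end{equation}

\begin{theorem}[Janson and Louf \cite{JL22}]\label{Tmain}
Let $C_\ell$ be the number of cycles of length $\ell$ in $\U$. For every fixed
$M$, as $n\to\infty$,
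\begin{equation}
(C_1,\dots,C_M)\dto\Po(\lambda_1,\dots,\lambda_M),
\end{equation}
the law of independent Poisson variables with means
\begin{equation}\label{lambda}
\lambda_\ell:=\frac1{2\ell}\Bigl(\Bigl(\frac{1+\tau}{1-\tau}\Bigr)^{\ell}
+\Bigl(\frac{1-\tau}{1+\tau}\Bigr)^{\ell}-2\Bigr).
\end{equation}
\end{theorem}

In particular the systole of $\U$, which is the length of its shortest cycle,
exceeds $M$ with probability tending to $\exp(-\lambda_1-\dots-\lambda_M)$.

The proof in \cite{JL22} rests on the bijection of \cite{CFF13}, on laws of
large numbers for subtrees of random trees \cite{Jan20}, and on the theory of
random allocations \cite{Jan12}. The bijection breaks each cycle into paths. One
then has to control how the permutation joins these paths, sum over all ways of
breaking a cycle, and remove a conditioning on the tree. The proof below works
on the map itself and uses none of these results or steps.

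\subsection*{Small subgraphs.}
We deduce Theorem~\ref{Tmain} from a first moment formula that holds for all
subgraphs. (Definitions are in Section~\ref{Sdef}.) For $|t|<1$, put
\begin{equation}\label{sd}
s_0(t):=\log\frac{1+t}{1-t},\qquad
s_d(t):=\frac1{(1-t)^d}-\frac1{(1+t)^d}\quad(d\ge1).
\end{equation}
If $H$ is a ribbon graph whose faces have degrees $d_1,\dots,d_f$, let
\begin{equation}\label{FH}
F_H(t):=s_{d_1}(t)\cdots s_{d_f}(t),
\end{equation}
and let $N_H$ be the number of embeddings of $H$ in $\U$.

\begin{theorem}\label{Tsub}
Let $H$ be a ribbon graph, not necessarily connected, with $v\le m$ vertices and
$e\le n$ edges. Then
\begin{equation}\label{exact}
\E N_H=\frac{(m)_v\,n!}{(n+e)!}\cdot
\frac{[t^{n+1}]\,(2t)^e F_H(t)\,s_0(t)^{m-v}}{[t^{n+1}]\,s_0(t)^m}.
\end{equation}
For fixed $H$, as $n\to\infty$,
\begin{equation}\label{asymp}
\E N_H\sim\Bigl(\frac n{2\tau}\Bigr)^{v-e}(1-\tau^2)^v\,F_H(\tau).
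\end{equation}
\end{theorem}

This explains \eqref{lambda}. A cycle of length $\ell$ has $v=e=\ell$ and two
faces of degree $\ell$, one on each side, and
\begin{equation}\label{square}
(1-\tau^2)^\ell s_\ell(\tau)^2
=\frac{\bigl((1+\tau)^\ell-(1-\tau)^\ell\bigr)^2}{(1+\tau)^\ell(1-\tau)^\ell}
=2\ell\lambda_\ell .
\end{equation}
The limits are independent and Poisson because \eqref{asymp} is multiplicative
over connected components, while overlapping cycles have $e>v$.

\subsection*{Sources of the method.}
Proposition~\ref{Pcount} below is a generating function form of the formula of
Akhmedov and Shakirov \cite[Theorems I and II]{AS09}. The recursion behind it,
in which an edge either merges two faces or splits one, is also theirs, and they
trace it to \cite{HZ86}. We prove the proposition in full: with the product
\eqref{FH}, the induction step reduces to the Leibniz rule.

Writing factorial moments of curve counts as ratios, by cutting along the
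curves, is the strategy of Mirzakhani and Petri \cite{MP19} for hyperbolic
surfaces. Barazer, Giacchetto and Liu \cite{BGL25} carried it over to metric
ribbon graphs, using large genus asymptotics of intersection numbers;
coefficients of products with one factor per boundary appear there too.
Lemma~\ref{Lratio} is a standard estimate for large powers
\cite[Section VIII.8]{FS09}, and the distribution used in its proof is the one
in \cite{ACCR13,JL22}. Section~\ref{Scycles} follows the classical argument for
random regular graphs \cite{Bol80}. What is new here, to our knowledge, is that
the formula of \cite{AS09} gives Theorem~\ref{Tsub}, and hence
Theorem~\ref{Tmain}, directly.

\subsection*{Structure of the paper.}
Section~\ref{Sdef} fixes the terminology. In Section~\ref{Sfaces} we count the
ways to complete a ribbon graph into a unicellular map. Theorem~\ref{Tsub} is
proved in Section~\ref{Ssub}, and Theorem~\ref{Tmain} in Section~\ref{Scycles}.

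\subsection*{Index of notations}
\begin{itemize}
\item $\U$: the random map, with $n$ edges and $m$ vertices;
\item $H$: a ribbon graph, with $v$ vertices, $e$ edges and $f$ faces;
\item $s_d$, $F_H$: the functions in \eqref{sd} and \eqref{FH};
\item $\bar d=\max(d,1)$: the number of corners in a face of degree $d$;
\item $W_k(H)$: the number of ways to make $H$ unicellular by adding $k$ edges;
\item $N_H$, $C_\ell$: the numbers of embeddings of $H$ and of $\ell$-cycles in $\U$.
\end{itemize}

\section{Definitions}\label{Sdef}

Graphs are finite and nonempty. They may be disconnected, and may have loops and
multiple edges. A \emph{cycle} of length $\ell\ge1$ is a connected subgraph with
$\ell$ edges in which every vertex has degree $2$. Thus, as in \cite{JL22},
cycles are counted without a starting point or a direction.

A \emph{ribbon graph} is a graph with a cyclic order on the half-edges at each
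vertex. Replacing vertices by discs and edges by bands, attached in these
orders, gives an oriented surface whose boundary components are the
\emph{faces}. The \emph{degree} of a face is the number of band sides along it,
so the face degrees add up to twice the number of edges. A \emph{corner} is a
gap between consecutive half-edges at a vertex. An isolated vertex has one
corner, which forms a face of degree $0$. Hence a face of degree $d$ has
$\bar d:=\max(d,1)$ corners.

A subgraph of a ribbon graph is a ribbon graph, with the induced cyclic orders.
An \emph{embedding} of $H$ in $U$ is an isomorphism of ribbon graphs, given on
vertices and half-edges, from $H$ onto a subgraph of $U$.

A unicellular map is the same thing as a ribbon graph with exactly one face,
taken up to isomorphism. It is \emph{rooted} if an oriented edge is
distinguished.

A ribbon graph is \emph{labelled} if its vertices are $1,\dots,v$ and its
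half-edges are $1^-,1^+,\dots,e^-,e^+$, where $i^-$ and $i^+$ are the
\emph{tail} and the \emph{head} of edge $i$. An automorphism of a connected
ribbon graph that fixes a half-edge is the identity. Therefore every rooted
unicellular map with $m$ vertices and $n$ edges has the same number,
$m!\,(n-1)!\,2^{n-1}$, of labellings in which the root is the oriented edge $1$.
We may thus assume from now on that \emph{$\U$ is uniform among the labelled
ribbon graphs with $m$ vertices, $n$ edges and one face}.

\subsection{Further notation}
We write $(a)_r:=a(a-1)\cdots(a-r+1)$, and $[t^k]A(t)$ for the coefficient of
$t^k$ in the Laurent expansion of $A$ at $0$. Primes denote derivatives.

We use the method of moments in the following form
\cite[Theorem 6.10]{JLR00}. If a sequence of random vectors $(X_1,\dots,X_M)$
with nonnegative integer entries satisfies
$\E\prod_\ell(X_\ell)_{r_\ell}\to\prod_\ell\lambda_\ell^{r_\ell}$ for all
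integers $r_1,\dots,r_M\ge0$, then it converges in distribution to
$\Po(\lambda_1,\dots,\lambda_M)$.

\section{Faces in ribbon graphs}\label{Sfaces}

Let $H$ be a labelled ribbon graph with $e$ edges. An \emph{extension} of $H$ is
a labelled ribbon graph $H^+$ with $e+1$ edges that gives $H$ when its last edge
is deleted. (Deleting an edge never removes a vertex.) For $k\ge0$, let $W_k(H)$
be the number of labelled ribbon graphs with $e+k$ edges and one face that give
$H$ when their last $k$ edges are deleted. Summing over the extensions of $H$,
we have
\begin{equation}\label{rec}
W_k(H)=\sum_{H^+}W_{k-1}(H^+),\qquad k\ge1 .
\end{equation}
The coefficients of $F_H$ obey almost the same recursion.

\begin{lemma}\label{Lstep}
For every $k\ge1$,
\begin{equation}\label{step}
\sum_{H^+}[t^k]F_{H^+}=k(k+1+2e)\,[t^{k+1}]F_H .
\end{equation}
\end{lemma}

\begin{proof}
An extension is obtained by inserting first the tail and then the head of the
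new edge. There are two cases, and in both the faces not mentioned are
unchanged.
\begin{enumerate}
\item[(i)] The new edge joins two different faces, of degrees $a$ and $b$. There
are $\bar a\bar b$ choices of corners and $2$ orientations. The two faces merge
into one, of degree $a+b+2$.
\item[(ii)] Both ends lie in one face, of degree $d$. There are $\bar d$ corners
for the tail. Once it is placed, there are $d+1$ positions for the head, given
by the number $h\in\{0,\dots,d\}$ of band sides that one passes when following
the face from the tail to the head. The face splits into two, of degrees $h+1$
and $d-h+1$.
\end{enumerate}

Let $x:=1/(1-t)$ and $y:=1/(1+t)$, so that $s_0=\log(x/y)$ and $s_d=x^d-y^d$ for
$d\ge1$. From $x'=x^2$, $y'=-y^2$, $tx=x-1$ and $ty=1-y$ we get, for all
$d\ge0$,
\begin{equation}\label{der}
s_d'=\bar d\,(x^{d+1}+y^{d+1}),\qquad ts_d'+ds_d=\bar d\,s_{d+1}.
\end{equation}
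The first of these formulas, together with $x-y=2txy$, gives one identity for
each case:
\begin{align}
2\bar a\bar b\,s_{a+b+2}&=\bar a\,s_{a+1}s_b'+\bar b\,s_{b+1}s_a',
\label{merge}\\
\sum_{h=0}^d s_{h+1}s_{d-h+1}
&=(d+1)(x^{d+2}+y^{d+2})-2xy\,\frac{x^{d+1}-y^{d+1}}{x-y}\notag\\
&=s_{d+1}'-\frac{s_{d+1}}t .\label{split}
\end{align}

Now let $d_1,\dots,d_f$ be the face degrees of $H$. Since they add up to $2e$,
the second formula in \eqref{der} shows that
\begin{equation}\label{G}
G:=tF_H'+2eF_H=\sum_i\bar d_i\,s_{d_i+1}\prod_{j\ne i}s_{d_j}.
\end{equation}
Differentiating once more,
\begin{align*}
G'-\frac Gt
={}&\sum_{i<j}\bigl(\bar d_i\,s_{d_i+1}s_{d_j}'+\bar d_j\,s_{d_j+1}s_{d_i}'\bigr)
\frac{F_H}{s_{d_i}s_{d_j}}\\
&+\sum_i\bar d_i\Bigl(s_{d_i+1}'-\frac{s_{d_i+1}}t\Bigr)\frac{F_H}{s_{d_i}} .
\end{align*}
By \eqref{merge}, the first sum is the total of $F_{H^+}$ over the extensions of
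type (i). By \eqref{split}, the second is the total over those of type (ii).
Thus $\sum_{H^+}F_{H^+}=G'-G/t$. The coefficient of $t^k$ in this series is
$k\,[t^{k+1}]G$, which equals $k(k+1+2e)[t^{k+1}]F_H$ by the definition of $G$.
\end{proof}

\begin{proposition}[cf.\ \cite{AS09}]\label{Pcount}
If $H$ has $e$ edges, $k\ge0$ and $n=e+k\ge1$, then
\begin{equation}\label{count}
W_k(H)=\frac{(2n-1)!\,k!}{2\,(n+e)!}\,[t^{k+1}]F_H .
\end{equation}
\end{proposition}

\begin{proof}
We fix $n$ and use induction on $k$. Let $k=0$, so that $e=n$. Since
$s_d(t)=2\bar d\,t+O(t^3)$, the coefficient $[t]F_H$ is $4n$ if $H$ has one
face, and $0$ otherwise. The right-hand side of \eqref{count} is accordingly $1$
or $0$, as required.

For $k\ge1$, \eqref{rec} and the induction hypothesis give
\[
W_k(H)=\frac{(2n-1)!\,(k-1)!}{2\,(n+e+1)!}\sum_{H^+}[t^k]F_{H^+}.
\]
We conclude by Lemma~\ref{Lstep}, because $k+1+2e=n+e+1$.
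\end{proof}

\section{Subgraphs in unicellular maps}\label{Ssub}

For $0<\beta<1$, let $\xi_\beta$ be a random variable with probability
generating function $z\mapsto s_0(\beta z)/s_0(\beta)$, that is,
\[
\P(\xi_\beta=j)=\frac{2\beta^j}{j\,s_0(\beta)},\qquad j=1,3,5,\dots
\]
Its mean is $\mu(\beta)=2\beta/\bigl((1-\beta^2)s_0(\beta)\bigr)$. Since
$\beta\mu'(\beta)=\Var\xi_\beta>0$, the function $\mu$ increases continuously
from $\mu(0+)=1$ to $\mu(1-)=\infty$. Equation \eqref{tau} reads
$\mu(\tau)=1/(1-2\theta)$, so it does have a unique solution.

The next lemma is the only estimate that we need.

\begin{lemma}\label{Lratio}
If $R$ is even and analytic in $0<|t|<1$, then, as $n\to\infty$,
\begin{equation}\label{ratio}
\frac{[t^{n+1}]\,R(t)s_0(t)^m}{[t^{n+1}]\,s_0(t)^m}\to R(\tau).
\end{equation}
\end{lemma}

\begin{proof}
For large $n$, define $\tau_n$ by $\mu(\tau_n)=(n+1)/m$; then $\tau_n\to\tau$.
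Let $\varphi_n$ be the characteristic function of the centred variable
$\xi_{\tau_n}-(n+1)/m$. Cauchy's formula on the circle $|t|=\tau_n$ gives
\[
[t^{n+1}]\,R(t)s_0(t)^m=\frac{s_0(\tau_n)^m}{2\pi\tau_n^{n+1}}
\int_{-\pi}^{\pi}R(\tau_n\ee^{\ii u})\,\varphi_n(u)^m\,du .
\]
The integrand has period $\pi$, because $R$ is even, $s_0$ is odd and $n+1-m$ is
even. Hence the ratio in \eqref{ratio} equals $J_n(R)/J_n(1)$, where
\[
J_n(R):=\int_{|w|\le\pi\sqrt m/2}
R\bigl(\tau_n\ee^{\ii w/\sqrt m}\bigr)\,\varphi_n\bigl(w/\sqrt m\bigr)^m\,dw .
\]

The variance of $\xi_{\tau_n}$ tends to $\sigma^2:=\Var\xi_\tau>0$, and its
third moment stays bounded. By Taylor's formula, the integrand therefore tends
to $R(\tau)\ee^{-\sigma^2w^2/2}$ for each fixed $w$. Moreover, writing
$p_j:=\P(\xi_{\tau_n}=j)$, we have for $|u|\le\pi/2$
\[
|\varphi_n(u)|^2=\sum_{j,k}p_jp_k\cos\bigl((j-k)u\bigr)
\le1-2p_1p_3(1-\cos2u)\le\ee^{-cu^2},
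\]
where $c>0$ does not depend on $n$. So the integrand is $O(\ee^{-cw^2/2})$,
uniformly in $n$. By dominated convergence,
$J_n(R)\to R(\tau)\sqrt{2\pi}/\sigma$. In particular
$J_n(1)\to\sqrt{2\pi}/\sigma$, and \eqref{ratio} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsub}]
Label $H$ in any way. An embedding of $H$ in $\U$ is determined by the images of
the $v$ vertices and of the $e$ oriented edges, which leaves
$(m)_v\,2^e(n)_e$ candidates. The law of $\U$ is invariant under relabelling, so
all candidates have the same probability of being an embedding.

Let $H^\bullet$ be $H$ together with isolated vertices $v+1,\dots,m$, and let
$I$ consist of $m$ isolated vertices. The candidate that preserves all labels is
an embedding exactly when deleting the last $n-e$ edges of $\U$ leaves
$H^\bullet$. This happens for $W_{n-e}(H^\bullet)$ of the $W_n(I)$ possible
values of $\U$. Since $F_{H^\bullet}=F_Hs_0^{m-v}$ and $F_I=s_0^m$,
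Proposition~\ref{Pcount} yields
\[
\E N_H=(m)_v\,2^e(n)_e\,\frac{(n-e)!}{(n+e)!}\cdot
\frac{[t^{n-e+1}]\,F_Hs_0^{m-v}}{[t^{n+1}]\,s_0^m},
\]
which is \eqref{exact}.

Next, let $R(t):=(2t)^eF_H(t)s_0(t)^{-v}$. This function is analytic in
$0<|t|<1$, where $s_0$ does not vanish, and $R(\tau)>0$. It is even, because
every $s_d$ is odd and $e+f-v$ is even, by Euler's formula applied to each
component of $H$. Thus \eqref{exact} and Lemma~\ref{Lratio} give
\[
\E N_H\sim m^vn^{-e}R(\tau)
=\Bigl(\frac m{s_0(\tau)}\Bigr)^v\Bigl(\frac{2\tau}n\Bigr)^eF_H(\tau).
\]
Finally, $m/s_0(\tau)\sim(1-\tau^2)\,n/(2\tau)$ by \eqref{tau}, and
\eqref{asymp} follows.
\end{proof}

\begin{remark}
As an illustration, take $3$ edges and genus $1$. There are ten rooted maps: one
is a triple edge, three consist of a loop and a double edge, and six consist of
two loops and a pendant edge. Hence $\E C_1=3/2$ and $\E C_2=3/5$. For the
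cycles of lengths $1$ and $2$, formula \eqref{exact} gives $3=2\E C_1$ and
$12/5=4\E C_2$, as it should.
\end{remark}

\section{Cycles in unicellular maps}\label{Scycles}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Fix integers $r_1,\dots,r_M\ge0$, not all zero, and put $r:=\sum_\ell r_\ell$
and $L:=\sum_\ell\ell r_\ell$. The product $\prod_\ell(C_\ell)_{r_\ell}$ counts
the lists of $r$ distinct cycles of $\U$ in which the first $r_1$ have length
$1$, the next $r_2$ have length $2$, and so on. Write this product as $X+Y$,
where $X$ counts the lists whose cycles are pairwise vertex-disjoint.

Let $H$ be the disjoint union of $r$ cycles with these lengths. Two half-edges
have only one cyclic order, so $H$ is a ribbon graph in a unique way, and the
cyclic orders put no constraint on its embeddings. An isomorphism between two
cycles of length $\ell$ is determined by the image of one half-edge, for which
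there are $2\ell$ choices. Hence $N_H=X\prod_\ell(2\ell)^{r_\ell}$. Furthermore,
$H$ has $v=e=L$, and each component of length $\ell$ thickens to an annulus,
with two faces of degree $\ell$. By \eqref{asymp} and \eqref{square},
\begin{equation}\label{EX}
\E X\to\prod_{\ell=1}^M
\Bigl(\frac{(1-\tau^2)^\ell s_\ell(\tau)^2}{2\ell}\Bigr)^{r_\ell}
=\prod_{\ell=1}^M\lambda_\ell^{r_\ell}.
\end{equation}

Now consider a list counted by $Y$, and let $K$ be the union of its cycles. All
vertices of $K$ have degree at least $2$. If all had degree exactly $2$, then
the cycles of the list would be distinct components of $K$, hence disjoint. So
$K$ has more edges than vertices, and it has at most $L$ edges. Up to
isomorphism, the ribbon graphs with these two properties form a finite set
$\mathcal K$. A cycle is determined by its set of edges, so a given subgraph $K$
comes from at most $2^{Lr}$ lists. By \eqref{asymp} again,
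\begin{equation}\label{EY}
\E Y\le2^{Lr}\sum_{K\in\mathcal K}\E N_K=O(1/n).
\end{equation}

Together, \eqref{EX} and \eqref{EY} show that
$\E\prod_\ell(C_\ell)_{r_\ell}\to\prod_\ell\lambda_\ell^{r_\ell}$, and the
theorem follows by the method of moments.
\end{proof}

\end{document}
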